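\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bS}{\bm\Sigma}
\newcommand{\bG}{\bm\Gamma}
\newcommand{\bD}{\bm\Delta}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bV}{\mathbf V}
\newcommand{\bz}{\mathbf 0}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\title{Gaussian Broadcast Channels with Common and Confidential Messages and Known Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $K$-receiver degraded Gaussian broadcast channel with common and confidential messages, corrupted by a Gaussian interference that the transmitter knows in advance. For single-antenna terminals, we determine the capacity region for every $K$ and every choice of the receivers that are treated as eavesdroppers. The region is achieved by layered secret dirty-paper coding with Gaussian layers. For the MIMO channel with one confidential message and any number of common messages, we prove that this scheme is optimal at every boundary point where its layers have full rank. Both converses rest on an optimal-transport argument. We repeatedly re-couple the received signal with the interference, which turns the entropies that the signal has at all noise levels into a lower bound on the transmit power.
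\end{abstract}

\section{Introduction}

We consider the following broadcast scenario. A transmitter serves $K$ receivers of decreasing quality. Each message is meant for one receiver and all stronger ones, and some receivers must learn nothing about the messages that are not meant for them. All receivers suffer an additive interference, which the transmitter knows noncausally but does not control.

The scenario comes from the two-user Gaussian MIMO broadcast channel with common and confidential messages. Its capacity region was found by Ekrem and Ulukus \cite{EU10} and by Liu, Liu, Poor and Shamai \cite{LLPS13}, and the non-confidential counterpart left open in \cite{EU10} was settled by Geng and Nair \cite{GN14}. The optimal scheme in \cite{EU10} is secret dirty-paper coding (S-DPC) underneath a common layer. There, the transmitter designs the interference itself, and channel enhancement reduces the converse to a problem without interference. With external interference, no such reduction is available. The interference can be pre-cancelled, or it can be used to confuse an eavesdropper, and every layer of the code has to compromise between the two.

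Our model contains several others. Without interference, it includes the Gaussian broadcast channel with common and confidential messages \cite{CK78,LPS08}, the multi-receiver wiretap channel \cite{EU11}, and the broadcast channel with layered secrecy \cite{ZLLS15}. Without secrecy, the interference has no effect on the capacity region \cite{Costa83,KSS04}. With both, the published results we know are bounds and special regimes. For a single message, achievable rates were given in \cite{MVL06,CV08,GCP20}, and the secrecy capacity was determined to within half a bit in \cite{ELGS12}. For several messages, bounds appear in \cite{LZL11,PAH26}.

Here, we solve the multi-message problem for single-antenna terminals. We obtain the entire capacity region, for any number of receivers and any set of eavesdropping receivers. For the MIMO channel, we obtain the boundary points at which all layers have full rank, when one message is confidential. We do not obtain the remaining MIMO boundary points, and we do not treat non-degraded channels.

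The main idea is as follows. Given the messages, reliability and secrecy depend only on the law of the input plus the interference. The law of the interference is fixed. The power depends on how these two laws are coupled, and is therefore at least a Wasserstein distance. We bound this distance by applying Talagrand's inequality \cite{Tal96} conditionally on the outputs of a chain of virtual receivers. In the scalar case, the limit of many small steps is the evolution variational inequality for the heat flow \cite{EKS15}. The MIMO converse uses finite matrix-valued steps, whose sizes come from the KKT conditions, in the spirit of channel enhancement \cite{WSS06}. Transport inequalities were used earlier, in different ways, in the converses of \cite{PW16,BWO23}.

\section{Channel Model and Main Results}

The channel is
\begin{align}
Y_j=X+S+N_j,\qquad j=1,\dots,K,
\end{align}
where all vectors are in $\mathbb R^d$. The noise $N_j\sim\mathcal N(0,\bS_j)$ and the interference $S\sim\mathcal N(0,\bQ)$ are independent and i.i.d.\ over time, with $\bz\prec\bS_1\prec\dots\prec\bS_K$ and $\bQ\succ\bz$.

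The messages $W_1,\dots,W_K$ have rates $R_1,\dots,R_K$. They are uniform, mutually independent and independent of $S^n$. We write $W_{\ge j}=(W_j,\dots,W_K)$ and $W_{<j}=(W_1,\dots,W_{j-1})$. The encoder maps the messages and $S^n$, possibly at random, to $X^n$ with $\frac1nE\|X^n\|^2\le P$, where $P>0$. Receiver $j$ must decode $W_{\ge j}$ with vanishing error probability. For a given set $\mathcal J\subseteq\{2,\dots,K\}$ of eavesdropping receivers, we require
\begin{align}
\tfrac1n I(W_{<m};W_{\ge m},Y_m^n)\to0,\qquad m\in\mathcal J. \label{sec}
\end{align}
The capacity region $\mathcal C$ is the closure of the set of achievable rate tuples. Logarithms are natural.

For $K=2$ and $\mathcal J=\{2\}$, $W_2$ is a common message and $W_1$ is a confidential message. The choice $\mathcal J=\{2,\dots,K\}$ gives layered secrecy. The choice $\mathcal J=\{K\}$ with $R_K=0$ gives $K-1$ users and an external eavesdropper.

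An S-DPC scheme is specified by $d\times d$ matrices $\bA_j,\bB_j$, $j=0,\dots,K$, such that $\bB_0$ is nonsingular and
\begin{align}
\sum_{j=0}^K\bB_j\bB_j^\top=\bQ,\qquad \sum_{j=0}^K\|\bA_j-\bB_j\|_F^2\le P. \label{param}
\end{align}
It represents the signals through independent standard Gaussian vectors $G_0,\dots,G_K$ as
\begin{align}
X+S=\sum_{j=0}^K\bA_jG_j,\qquad S=\sum_{j=0}^K\bB_jG_j. \label{layers}
\end{align}
The layer $G_j$, $j\ge1$, is a codeword for receiver $j$, and $G_0$ is decoded by no one. For $0\le j\le K+1$, let $\bV_j=\sum_{i<j}\bA_i\bA_i^\top$ and $\bQ_j=\sum_{i<j}\bB_i\bB_i^\top$. We use the shorthand
\begin{align}
\alpha_j=\frac12\log\frac{|\bV_{j+1}+\bS_j|}{|\bV_j+\bS_j|},\qquad
\sigma_j=\frac12\log\frac{|\bQ|}{|\bQ_j|},\qquad
\beta_{jm}=\frac12\log\frac{|\bV_m+\bS_m|}{|\bV_j+\bS_m|}.
\end{align}
Let $\mathcal R^{\rm S\text-DPC}$ be the union, over all such schemes, of the nonnegative rate tuples satisfying
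\begin{align}
\sum_{i=j}^{K}R_i&\le\sum_{i=j}^{K}\alpha_i-\sigma_j, && 1\le j\le K, \label{cov}\\
\sum_{i=j}^{m-1}R_i&\le\sum_{i=j}^{m-1}\alpha_i-\beta_{jm}, && m\in\mathcal J,\ 1\le j<m. \label{leak}
\end{align}

\begin{Theo}\label{t1}
For every $d$, $\mathcal R^{\rm S\text-DPC}\subseteq\mathcal C$. For $d=1$, every $K$ and every $\mathcal J$,
\begin{align}
\mathcal C=\mathcal R^{\rm S\text-DPC}.
\end{align}
\end{Theo}

\begin{Theo}\label{t2}
Let $d\ge1$, $K\ge2$, $\mathcal J=\{2\}$ and $\mu_1,\dots,\mu_K>0$. Suppose that $\sum_j\mu_jR_j$ is maximized over $\mathcal R^{\rm S\text-DPC}$ by a tuple $R^*$ with positive entries, attained with all $\bA_j,\bB_j$ nonsingular. Then $R^*$ maximizes $\sum_j\mu_jR_j$ over $\mathcal C$.
\end{Theo}

In (\ref{cov}), $\sigma_j$ is the rate that layers $j,\dots,K$ spend to match the interference. In (\ref{leak}), $\beta_{jm}$ is the rate that layers $j,\dots,m-1$ spend to confuse receiver $m$. Theorem~\ref{t1} says that the same randomization pays for both, and that in the scalar channel neither time-sharing nor non-Gaussian layers can do better. Theorem~\ref{t2} makes no assumption that the covariance matrices commute.

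\section{Proof of Theorem~\ref{t1}}

\subsection{Achievability}

We combine superposition coding with likelihood encoding, as in \cite{GCP20}. A \emph{tree codebook} of rates $r_1,\dots,r_K$ has a root with $e^{nr_K}$ children in layer $K$. Each node in layer $j+1$ has $e^{nr_j}$ children in layer $j$. Every node in layer $j$ carries an independent standard Gaussian codeword $G_j^n$. The next lemma is the multi-layer form of soft covering \cite{Cuff13}.

\begin{Lem}\label{soft}
Let a uniformly chosen path of the tree be sent through a memoryless additive Gaussian channel $p(z|g_1,\dots,g_K)$ with nonsingular noise. Suppose $\sum_{i\ge j}r_i>I_j:=I(G_j,\dots,G_K;Z)$ for all $j$. Then the expected total variation between the output density and $p(z^n)=\prod_tp(z_t)$ tends to zero.
\end{Lem}

\begin{IEEEproof}
Split the output density as $\pi_1+\pi_2$, where $\pi_1$ keeps only the pairs of a path and an output with $p(z^n|g_j^n,\dots,g_K^n)\le e^{n(I_j+\delta)}p(z^n)$ for all $j$. By the law of large numbers, $E\int\pi_2\to0$.

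Two paths that share no codeword are independent. Pairs of paths that share exactly the layers $j,\dots,K$ form a fraction at most $\exp(-n\sum_{i\ge j}r_i)$ of all pairs. The covariance of their terms in $\pi_1(z^n)$ is at most $e^{n(I_j+\delta)}p(z^n)^2$. Hence, for small $\delta$, ${\rm Var}\,\pi_1(z^n)\le o(1)\,p(z^n)^2$ uniformly in $z^n$. Finally, $E\int|\pi_1+\pi_2-p|\le\int\sqrt{{\rm Var}\,\pi_1}+2E\int\pi_2\to0$.
\end{IEEEproof}

Fix a scheme and rates satisfying (\ref{cov})--(\ref{leak}). We first make two reductions.

First, we may assume $R_j\le\alpha_j$ for all $j$. Going through $j=1,2,\dots$, move any excess $R_j-\alpha_j$ to layer $j+1$, which receiver $j$ also decodes. This preserves (\ref{cov})--(\ref{leak}), because $\sigma_j\ge\sigma_{j+1}$ and $\beta_{jm}\ge\beta_{j+1,m}$. There is no excess when $j=K$ or $j+1\in\mathcal J$. So for $m\in\mathcal J$, the layers below $m$ carry exactly the bits of $W_{<m}$.

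Second, we may assume that the power constraint in (\ref{param}) is strict and that there are $r_j>0$ with
\begin{align}
R_j+r_j<\alpha_j,\qquad \sum_{i=j}^Kr_i>\sigma_j,\qquad \sum_{i=j}^{m-1}r_i>\beta_{jm}\quad(m\in\mathcal J,\ j<m). \label{strict}
\end{align}
Indeed, $r_j=\alpha_j-R_j$ satisfies these with weak inequalities. Consider the auxiliary scheme with $\bA_0=\bB_0=\bQ^{1/2}$, and $\bA_j=\eta\bI$, $\bB_j=\bz$ for $j\ge1$, where $\eta>0$ is small. It satisfies (\ref{strict}) at zero rates, because the noises are strictly ordered. Combine $L$ uses of the given scheme and one use of the auxiliary scheme into one block-diagonal scheme. All inequalities become strict, and the rates lose only a factor $L/(L+1)$.

Now draw a tree codebook whose children in layer $j$ are indexed by pairs $(w_j,l_j)$ of rates $R_j$ and $r_j$. In the \emph{ideal} distribution, all indices are uniform, $G_0^n$ is fresh Gaussian noise, and $(X^n,S^n)$ is given by (\ref{layers}). The actual encoder sees the messages and $S^n$, and draws $(l_1,\dots,l_K,G_0^n)$ from their ideal conditional law.

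We have $I(G_j,\dots,G_K;S)=\sigma_j$. By Lemma~\ref{soft}, for any fixed messages, the ideal law of $S^n$ is close to its true law. Thus the actual and ideal distributions differ by a vanishing total variation, on average over codebooks. It remains to analyze the ideal one.

\begin{itemize}
\item Receiver $j$ decodes layers $K,\dots,j$ successively. This succeeds by the usual random coding argument, since $R_i+r_i<\alpha_i\le I(G_i;Y_j|G_{i+1},\dots,G_K)$ for $i\ge j$.
\item With probability tending to one, $\|X^n\|^2\le nP$. Otherwise, the encoder sends zero.
\item For $m\in\mathcal J$, fix the messages and the layers $m,\dots,K$. Apply Lemma~\ref{soft} to the remaining subtree, using $I(G_j,\dots,G_{m-1};Y_m|G_m,\dots,G_K)=\beta_{jm}$. It shows that $Y_m^n-\sum_{i\ge m}\bA_iG_i^n$ is close in law to i.i.d.\ $\mathcal N(0,\bV_m+\bS_m)$, whatever $W_{<m}$ is.
\end{itemize}

Some codebook therefore has vanishing error probability and puts $W_{<m}$ and $(W_{\ge m},Y_m^n)$ within total variation $\epsilon_n\to0$ of an independent pair with $W_{<m}$ uniform. Their mutual information is then at most $\log2+\epsilon_nH(W_{<m})$, which gives (\ref{sec}).

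\subsection{Two Lemmas for the Converse}

We now drop the superscript $n$, so that signals are vectors in $\mathbb R^{nd}$, and $d\times d$ matrices act on each letter. Let $N(\bS)$ denote i.i.d.\ $\mathcal N(0,\bS)$ noise independent of everything else. For a vector $T$ with finite second moment and a finite-valued $U$, define
\begin{align}
g(\bS)=\frac2n\,h\big(T+N(\bS)\,\big|\,U\big)-d\log(2\pi e). \label{gdef}
\end{align}
If $T$ is i.i.d.\ $\mathcal N(0,\bV)$ given $U$, then $g(\bS)=\log|\bV+\bS|$. The following lemma is the key step.

\begin{Lem}[Re-coupling]\label{transport}
Let $S$ be i.i.d.\ $\mathcal N(0,\bQ)$, independent of $U$ and arbitrarily coupled with $T$. For any $\bE,\bF\succ\bz$, there is a vector $T'$, defined jointly with $(U,S)$, such that $(U,T')$ has the law of $(U,T+N(\bE+\bF))$ and
\begin{align}
\frac1nE\langle T',S\rangle\ge\frac1nE\langle T,S\rangle+d\exp\left(\frac{\log|\bQ|-g(\bE)+\log|\bE|+\log|\bF|}{2d}\right).
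\end{align}
\end{Lem}

\begin{IEEEproof}
Let $\xi\in\mathbb R^k$ have finite entropy and second moment, and let $Z$ be standard Gaussian in $\mathbb R^k$. Talagrand's inequality \cite{Tal96} states that the minimum of $E\|\xi-Z\|^2$ over couplings is at most $2D(\xi\|Z)$. Apply it to $\lambda\xi$, with $\lambda=\sqrt{2\pi e}\,e^{-h(\xi)/k}$. The second moments of $\xi$ cancel, and we obtain a coupling with
\begin{align}
E\langle Z,\xi\rangle\ge k\,e^{h(\xi)/k}/\sqrt{2\pi e}. \label{tal}
\end{align}

Let $Y=T+N(\bE)$. Since $I(S;Y|U)\le I(T;Y|U)=\frac n2(g(\bE)-\log|\bE|)$, we have
\begin{align}
\frac2nh(\bF^{1/2}S|Y,U)-d\log(2\pi e)\ge\log|\bQ|-g(\bE)+\log|\bE|+\log|\bF|. \label{post}
\end{align}
For each value of $(Y,U)$, couple the conditional law of $\xi=\bF^{1/2}S$ optimally with a standard Gaussian $Z\in\mathbb R^{nd}$. The couplings can be chosen measurably \cite[Cor.~5.22]{Villani}. The conditional law of $Z$ does not depend on $(Y,U)$, so $Z$ is independent of $(Y,U)$. Hence $T'=Y+\bF^{1/2}Z$ has the required law. Moreover, $E\langle T',S\rangle=E\langle T,S\rangle+E\langle Z,\bF^{1/2}S\rangle$. The claim follows from (\ref{tal}), Jensen's inequality and (\ref{post}).
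\end{IEEEproof}

Lemma~\ref{transport} can be iterated, with $T'$ in place of $T$. The entropy in each step depends only on the law of $T'$ given $U$. It is therefore the original function $g$, evaluated at the accumulated noise covariance.

The second lemma collects standard facts on Fisher information; see \cite{EU11} and, for $d=1$, \cite{Costa85}. Let $\psi_1,\dots,\psi_n\in\mathbb R^d$ be the blocks of the score of $T+N(\bS)$ given $U$. Define
\begin{align}
\bJ(\bS)=\frac1n\sum_tE[\psi_t\psi_t^\top],\qquad \bm\kappa(\bS)=\bJ(\bS)^{-1}-\bS.
\end{align}
We call two matrices \emph{comparable} if their difference is semidefinite.

\begin{Lem}\label{fisher}
The matrix $\bm\kappa(\bS)$ is positive semidefinite, is nondecreasing in $\bS$, and does not increase when $U$ is refined. If $\bS,\bS_0\succ\bz$ are comparable, then
\begin{align}
g(\bS)-g(\bS_0)\le\log\big|\bI+\bJ(\bS_0)(\bS-\bS_0)\big|=\log\frac{|\bm\kappa(\bS_0)+\bS|}{|\bm\kappa(\bS_0)+\bS_0|}. \label{tangent}
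\end{align}
\end{Lem}

\begin{IEEEproof}
The block $\psi_t$ is the conditional expectation of $-\bS^{-1}N_t$ given $T+N(\bS)$ and $U$. So $\bJ\preceq\bS^{-1}$, and $\bJ$ increases when $U$ is refined.

After adding $N(\bD)$ with $\bD\succ\bz$, the new score block is a conditional expectation of $\bM\psi_t-(\bI-\bM)\bD^{-1}N_t(\bD)$, for any matrix $\bM$. Thus $\bJ(\bS+\bD)\preceq\bM\bJ\bM^\top+(\bI-\bM)\bD^{-1}(\bI-\bM)^\top$, where $\bJ=\bJ(\bS)$. The choice $\bM=(\bJ^{-1}+\bD)^{-1}\bJ^{-1}$ gives $\bJ(\bS+\bD)^{-1}\succeq\bJ^{-1}+\bD$. Singular $\bD$ follows by continuity. This is the monotonicity in $\bS$.

Now put $\bD=\bS-\bS_0$. By de Bruijn's identity, $\frac{d}{ds}g(\bS_0+s\bD)=\tr[\bJ(\bS_0+s\bD)\bD]$. By monotonicity, this is at most $\tr[(\bJ(\bS_0)^{-1}+s\bD)^{-1}\bD]$, both for $\bD\succeq\bz$ and for $\bD\preceq\bz$. Integrating over $s\in[0,1]$ gives (\ref{tangent}).
\end{IEEEproof}

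Given a sequence of codes achieving $(R_1,\dots,R_K)$, put $T=X+S$. Let $g_j$ be the function (\ref{gdef}) with $U=W_{\ge j}$, where $g_{K+1}$ is unconditional. Then $g_1\le\dots\le g_{K+1}$. Fano's inequality and (\ref{sec}) give
\begin{align}
2R_j&\le g_{j+1}(\bS_j)-g_j(\bS_j)+o(1), &&1\le j\le K, \label{fano}\\
g_m(\bS_m)&=g_j(\bS_m)+o(1), && m\in\mathcal J,\ j<m. \label{secg}
\end{align}

\subsection{Converse for $d=1$}

We write $n_j=\bS_j$ and $Q=\bQ$. From each code, we construct an S-DPC scheme that does at least as well, up to $o(1)$.

\emph{Step 1: The signal layers.} For $j\le K$, let $v_j=\bm\kappa(n_j)$, computed with $U=W_{\ge j}$, and let $\rho_j=g_j(n_j)-\log(v_j+n_j)$. Let $v_{K+1}=\frac1nE\|T\|^2$ and $v_0=\rho_{K+1}=0$. By Lemma~\ref{fisher}, and by the maximum entropy theorem for $j=K+1$,
\begin{align}
g_j(t)\le\rho_j+\log(v_j+t),\qquad t>0,\ 1\le j\le K+1, \label{line}
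\end{align}
with equality at $t=n_j$ when $j\le K$. Since $g_j(t)\ge\log t$, letting $t\to\infty$ shows that $\rho_j\ge0$. Lemma~\ref{fisher} gives $0\le v_1\le\dots\le v_K$. Also, for $j\le K$,
\begin{align}
\rho_j+\log(v_j+n_j)=g_j(n_j)\le\log(v_{K+1}+n_j), \label{bounded}
\end{align}
so $v_K\le v_{K+1}$.

Define $\alpha_j$ and $\beta_{jm}$ with $\bV_j=v_j$. Using (\ref{line}) in (\ref{fano}) and (\ref{secg}), we get
\begin{align}
R_j\le\alpha_j-\tfrac12(\rho_j-\rho_{j+1})+o(1),\qquad \tfrac12(\rho_j-\rho_m)\ge\beta_{jm}-o(1)\quad(m\in\mathcal J,\ j<m).
\end{align}
Summing the first inequality over consecutive indices and using the second gives (\ref{leak}) up to $o(1)$. It also gives (\ref{cov}) up to $o(1)$, with $\rho_j/2$ in place of $\sigma_j$.

\emph{Step 2: The interference layers.} Let $\phi$ be the least concave function on $[0,v_{K+1}]$ that lies on or above the point $(0,0)$ and the points $(v_j,Qe^{-\rho_j})$, $1\le j\le K+1$. Put $q_0=0$ and $q_j=\phi(v_j)$ for $j\ge1$. The function $\phi$ is affine between consecutive $v_j$. It is nondecreasing, because it attains its maximum $Q$ at the right endpoint. Thus $0<q_1\le\dots\le q_{K+1}=Q$. Define a scheme by
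\begin{align}
A_j=\sqrt{v_{j+1}-v_j},\qquad B_j=\sqrt{q_{j+1}-q_j},\qquad 0\le j\le K.
\end{align}
Since $q_j\ge Qe^{-\rho_j}$, we have $\sigma_j\le\rho_j/2$, so (\ref{cov}) holds up to $o(1)$.

\emph{Step 3: The power.} Let $C=\frac1nE\langle T,S\rangle$. The code has power $v_{K+1}+Q-2C$, and the scheme has power $v_{K+1}+Q-2\sum_jA_jB_j$. So we need to show that
\begin{align}
C\le\sum_{j=0}^KA_jB_j. \label{goal}
\end{align}

By (\ref{line}) and $g_1\le g_i$, we have $Qe^{-g_1(t)}\ge Qe^{-\rho_i}/(v_i+t)$ for every $i$. The ratio $\phi(v)/(v+t)$ is monotone in $v$ on each affine piece of $\phi$, so it is maximized at a vertex. Therefore
\begin{align}
Qe^{-g_1(t)}\ge\Phi(t):=\max_{1\le j\le K+1}\frac{q_j}{v_j+t}.
\end{align}

Fix $\tau>0$. Apply Lemma~\ref{transport} $M$ times, with $U=W_{\ge1}$ and $\bE=\bF=\delta/2$, where $\delta=\tau/M$. The final vector has the law of $T+N(\tau)$. By the Cauchy--Schwarz inequality,
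\begin{align}
C+\frac\delta2\sum_{i=0}^{M-1}\sqrt{\Phi\big((i+\tfrac12)\delta\big)}\le\sqrt{Q(v_{K+1}+\tau)}.
\end{align}
Since $\Phi$ is decreasing, letting $M\to\infty$ gives
\begin{align}
C+\frac12\int_0^\tau\sqrt{\Phi(t)}\,dt\le\sqrt{Q(v_{K+1}+\tau)}. \label{evi}
\end{align}
Take any $0=t_0\le t_1\le\dots\le t_K=\tau$, and use $\Phi(t)\ge q_j/(v_j+t)$ on $[t_{j-1},t_j]$. Integrating and regrouping,
\begin{align}
C\le\sqrt{v_1q_1}+\sum_{j=1}^K\Big[\sqrt{q_{j+1}(v_{j+1}+t_j)}-\sqrt{q_j(v_j+t_j)}\Big]. \label{tele}
\end{align}
(For $\tau=0$, this follows by continuity.) The first term is $A_0B_0$. We choose the $t_j$ as follows.

\begin{itemize}
\item If $v_{j+1}=v_j$, then $q_{j+1}=q_j$. The bracket is $0=A_jB_j$, and we take $t_j=t_{j-1}$.
\item If $\phi$ has slope $\gamma>0$ on $[v_j,v_{j+1}]$, we write $\phi(v)=\gamma(v+t_j)$ there. The bracket is $\sqrt\gamma\,(v_{j+1}-v_j)=A_jB_j$.
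\item If the slope is zero, we let $t_j\to\infty$. The bracket tends to $0=A_jB_j$.
\end{itemize}

These $t_j$ are nonnegative and nondecreasing, because $\phi$ is concave and nonnegative. This proves (\ref{goal}).

Finally, $v_{K+1}\le(\sqrt P+\sqrt Q)^2$. By (\ref{bounded}), the $\rho_j$ are bounded, so $q_1$ is bounded away from zero. Thus the schemes lie in a fixed compact set on which (\ref{cov})--(\ref{leak}) are continuous. A convergent subsequence gives $(R_1,\dots,R_K)\in\mathcal R^{\rm S\text-DPC}$. The same compactness covers limits of achievable tuples, and the proof of Theorem~\ref{t1} is complete.

\section{Proof of Theorem~\ref{t2}}

For $d>1$, Lemma~\ref{fisher} applies only to comparable noises, so the virtual receivers must be chosen with care. We read them off the KKT conditions at $R^*$.

Let $\bD_j=\bV_{j+1}-\bV_j\succ\bz$. For given $(\bV_j,\bQ_j)$, the largest value of $\tr(\bA_j\bB_j^\top)$ is
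\begin{align}
\min_{\bG\succ\bz}\tfrac12\tr\big[\bG\bD_j+\bG^{-1}(\bQ_{j+1}-\bQ_j)\big]=\tr(\bG_j\bD_j),
\end{align}
where $\bG_j\succ\bz$ solves $\bG_j\bD_j\bG_j=\bQ_{j+1}-\bQ_j$. It is attained by $\bB_j=\bG_j\bA_j$, and we may assume this choice. The power is then
\begin{align}
\tr\bV_{K+1}+\tr\bQ-2C^*,\qquad C^*=\sum_{j=0}^K\tr(\bG_j\bD_j).
\end{align}
This is a smooth function of $(\bV_j,\bQ_j)$. The gradients of $\tr(\bG_j\bD_j)$ with respect to the two increments are $\bG_j/2$ and $\bG_j^{-1}/2$.

\begin{Lem}\label{kkt}
After rescaling $\mu$, there are $\nu_1,\dots,\nu_K>0$ and $a\ge0$ with $\mu_j=\nu_1+\dots+\nu_j+a\mathbf 1_{j=1}$ such that, for $1\le j\le K$,
\begin{align}
\nu_j\bQ_j^{-1}&=\bG_j^{-1}-\bG_{j-1}^{-1}, \label{k1}\\
\bG_{j-1}-\bG_j&=\nu_j(\bV_j+\bS_j)^{-1}-\theta_j\big[(\bV_j+\bS_{j'})^{-1}-(\bV_j+\bS_j)^{-1}\big], \label{k2}\\
\bI-\bG_K&=\mu_K(\bV_{K+1}+\bS_K)^{-1}. \label{k3}
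\end{align}
Here $(\theta_j,j')=(a,2)$ for $j=1$, and $(\theta_j,j')=(\mu_{j-1},j-1)$ for $j\ge2$. Moreover, the power equals $P$, and
\begin{align}
\sum_j\mu_jR_j^*=\sum_j\mu_j\alpha_j-a\beta_{12}-\sum_j\nu_j\sigma_j. \label{slack}
\end{align}
\end{Lem}

\begin{IEEEproof}
Moving each $\bA_j$ toward $\bB_j$ lowers the power to first order when that constraint is active. Lowering the positive rates fast enough loosens all other constraints. So the Mangasarian--Fromovitz condition holds, and multipliers exist. Let $2\nu_j$, $2a$ and $\lambda$ be those of (\ref{cov}), (\ref{leak}) and the power constraint, for the objective $2\sum_j\mu_jR_j$.

Stationarity in $R_j$ gives the formula for $\mu_j$. If $\lambda=0$, stationarity in $\bQ_j$ forces all $\nu_j=0$, contradicting $\mu_2>0$. So we may scale to $\lambda=1$. Stationarity in $\bQ_j$, $\bV_j$ and $\bV_{K+1}$ then gives (\ref{k1})--(\ref{k3}). If $\nu_j=0$, then (\ref{k1}) and (\ref{k2}) force $\theta_j=0$, which makes $\mu_1$ or $\mu_{j-1}$ zero. Hence $\nu_j>0$. The last two claims are complementary slackness.
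\end{IEEEproof}

We define the virtual noise covariances by $\bar\bS_0=\bz$ and
\begin{align}
\tilde\bS_j=\bar\bS_{j-1}+\nu_j\bG_{j-1}^{-1},\qquad \bar\bS_j=\tilde\bS_j+\nu_j\bG_j^{-1},\qquad 1\le j\le K.
\end{align}

\begin{Lem}\label{virtual}
For $1\le j\le K$, the following hold.
\begin{enumerate}
\item $\bV_j+\tilde\bS_j=\nu_j(\bG_{j-1}-\bG_j)^{-1}$ and $\bQ_{j+1}=\bG_j(\bV_{j+1}+\bar\bS_j)\bG_j$.
\item $|\bQ_j|=|\bG_{j-1}|\,|\bG_j|\,|\bV_j+\tilde\bS_j|$.
\item $\tr[\bG_K(\bV_{K+1}+\bar\bS_K)]=C^*+d\sum_i\nu_i$.
\item $\tilde\bS_j$ is comparable with $\bS_j$, and
\begin{align}
\nu_j\big[(\bV_j+\tilde\bS_j)^{-1}-(\bV_j+\bS_j)^{-1}\big]+\theta_j\big[(\bV_j+\bS_{j'})^{-1}-(\bV_j+\bS_j)^{-1}\big]=\bz. \label{balance}
\end{align}
\end{enumerate}
\end{Lem}

\begin{IEEEproof}
Let $\bM=\nu_j(\bG_{j-1}-\bG_j)^{-1}$. By (\ref{k1}), $\bQ_j=\bG_{j-1}\bM\bG_j=\bG_j\bM\bG_{j-1}$. Hence
\begin{align}
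\bG_{j-1}^{-1}\bQ_j\bG_{j-1}^{-1}=\bM-\nu_j\bG_{j-1}^{-1},\qquad \bG_j^{-1}\bQ_j\bG_j^{-1}=\bM+\nu_j\bG_j^{-1}.
\end{align}
Suppose $\bQ_j=\bG_{j-1}(\bV_j+\bar\bS_{j-1})\bG_{j-1}$, which is true for $j=1$. The first identity gives $\bM=\bV_j+\tilde\bS_j$. The second then gives $\bQ_j=\bG_j(\bV_j+\bar\bS_j)\bG_j$. Adding $\bG_j\bD_j\bG_j$ completes the induction and proves 1). Taking determinants in $\bQ_j=\bG_{j-1}\bM\bG_j$ proves 2). Next,
\begin{align}
\tr[\bG_j(\bV_{j+1}+\bar\bS_j)]-\tr[\bG_{j-1}(\bV_j+\bar\bS_{j-1})]
&=\tr(\bG_j\bD_j)+\tr[(\bG_j-\bG_{j-1})\bM]+2d\nu_j\nonumber\\
&=\tr(\bG_j\bD_j)+d\nu_j,
\end{align}
and summing over $j$ proves 3). Substituting 1) into (\ref{k2}) gives (\ref{balance}). Its second bracket is semidefinite, and therefore so is the first, which proves 4).
\end{IEEEproof}

Now take any sequence of codes. Let $e_j(\bS)=g_j(\bS)-\log|\bV_j+\bS|$ be the excess of its entropies over those of the Gaussian scheme.

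\begin{Lem}\label{extremal}
For $1\le j\le K$,
\begin{align}
\Omega_j:=\nu_j\big[e_j(\tilde\bS_j)-e_j(\bS_j)\big]+\theta_j\big[e_j(\bS_{j'})-e_j(\bS_j)\big]\le0.
\end{align}
\end{Lem}

\begin{IEEEproof}
Define $f(\bJ)=\nu_j\log|\bI+\bJ(\tilde\bS_j-\bS_j)|+\theta_j\log|\bI+\bJ(\bS_{j'}-\bS_j)|$ on the convex set $\bz\prec\bJ\preceq\bS_j^{-1}$. Let $\bJ^*=(\bV_j+\bS_j)^{-1}$. By (\ref{tangent}), $\Omega_j\le f(\bJ(\bS_j))-f(\bJ^*)$, where $\bJ(\bS_j)$ is computed with $U=W_{\ge j}$. Both noise differences in $f$ are semidefinite, so $f$ is concave. The gradient of $\log|\bI+\bJ(\bS-\bS_j)|$ at $\bJ^*$ is
\begin{align}
-(\bV_j+\bS_j)\big[(\bV_j+\bS)^{-1}-(\bV_j+\bS_j)^{-1}\big](\bV_j+\bS_j).
\end{align}
By (\ref{balance}), $\nabla f(\bJ^*)=\bz$. Hence $\bJ^*$ maximizes $f$.
\end{IEEEproof}

We next use the power constraint. Let $\hat\bV=\frac1n\sum_tE[T_tT_t^\top]$ and $C=\frac1nE\langle T,S\rangle$. Apply Lemma~\ref{transport} $K$ times, with $U=W_{\ge1}$, using $\bE=\nu_j\bG_{j-1}^{-1}$ and $\bF=\nu_j\bG_j^{-1}$ in step $j$. The entropy in step $j$ is $g_1(\tilde\bS_j)\le g_j(\tilde\bS_j)$. By part 2) of Lemma~\ref{virtual}, the step increases the correlation by at least
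\begin{align}
d\nu_je^{x_j/(2d)}\ge d\nu_j+\tfrac12\nu_jx_j,\qquad x_j=2\sigma_j-e_j(\tilde\bS_j).
\end{align}
The final vector $T'$ has the law of $T+N(\bar\bS_K)$. Since $2\langle t,s\rangle\le t^\top\bG_Kt+s^\top\bG_K^{-1}s$,
\begin{align}
2C+\sum_j\nu_j(2d+x_j)&\le\tr[\bG_K(\hat\bV+\bar\bS_K)]+\tr(\bG_K^{-1}\bQ)\\
&=2C^*+2d\sum_j\nu_j+\tr[\bG_K(\hat\bV-\bV_{K+1})],
\end{align}
where the equality uses parts 1) and 3) of Lemma~\ref{virtual}. The Gaussian scheme has power $P$ and the code has power at most $P$, so $\tr(\hat\bV-\bV_{K+1})\le2(C-C^*)$. Consequently,
\begin{align}
-\sum_j\nu_jx_j&\ge\tr[(\bI-\bG_K)(\hat\bV-\bV_{K+1})]\\
&\ge\mu_K\log\frac{|\hat\bV+\bS_K|}{|\bV_{K+1}+\bS_K|} \label{c1}\\
&\ge\mu_Ke_{K+1}(\bS_K), \label{c2}
\end{align}
where (\ref{c1}) follows from (\ref{k3}) and the concavity of $\log|\cdot|$, and (\ref{c2}) from the maximum entropy theorem.

We can now finish the converse. Up to $o(1)$,
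\begin{align}
2\sum_j\mu_jR_j&\le\sum_j\mu_j\big[g_{j+1}(\bS_j)-g_j(\bS_j)\big]+a\big[g_1(\bS_2)-g_2(\bS_2)\big] \label{f1}\\
&=2\sum_j\mu_j\alpha_j-2a\beta_{12}+\sum_j\mu_j\big[e_{j+1}(\bS_j)-e_j(\bS_j)\big]+a\big[e_1(\bS_2)-e_2(\bS_2)\big]\\
&\le2\sum_j\mu_j\alpha_j-2a\beta_{12}-2\sum_j\nu_j\sigma_j+\sum_j\Omega_j \label{f2}\\
&\le2\sum_j\mu_jR_j^*. \label{f3}
\end{align}
Here (\ref{f1}) follows from (\ref{fano}) and (\ref{secg}). For (\ref{f2}), we bound the term $\mu_Ke_{K+1}(\bS_K)$ by (\ref{c2}) and collect terms, using $\nu_j+\theta_j=\mu_j+a\mathbf 1_{j=2}$. Finally, (\ref{f3}) follows from Lemma~\ref{extremal} and (\ref{slack}). Since $R^*$ is achievable by Theorem~\ref{t1}, this proves Theorem~\ref{t2}.

\section{Connections to the Broadcast Channel without Interference}

Without secrecy constraints, one can reveal $S$ to all receivers, and dirty-paper coding attains the resulting bound \cite{KSS04}. With secrecy constraints, the interference-free region is not an outer bound. Theorem~\ref{t1} shows what the interference contributes, and how a common message limits that contribution.

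Take $d=1$, $K=2$ and $\mathcal J=\{2\}$. Fix a common rate $R_2$ and a number $v>0$. Choose $v_1=0$, $v_2=v$, $q_1=n_2e^{2R_2}$, $q_2=(v+n_2)e^{2R_2}$ and $A_2=B_2$. As $Q\to\infty$, this scheme achieves $R_2$ together with the confidential rate
\begin{align}
R_1=\frac12\log\Big(1+\frac v{n_1}\Big)-\frac12\log\Big(1+\frac v{n_2}\Big),
\end{align}
using power
\begin{align}
n_2e^{2R_2}+v\,(e^{R_2}-1)^2.
\end{align}
Without interference, the same rate pair needs power $n_2(e^{2R_2}-1)+ve^{2R_2}$ \cite{LPS08}. So the price of one unit of confidential signal variance falls from $e^{2R_2}$ to $(e^{R_2}-1)^2$. The price is zero when there is no common message, because the interference then supplies this variance.

The example also suggests why several layers call for re-coupling. Each layer has its own ratio $B_j/A_j$ of interference to received signal, here $e^{R_2}$ in the confidential layer and $1$ in the common layer. A bound based on one linear estimate of $S$ can match only one ratio. The integral in (\ref{evi}) matches the ratio of layer $j$ at the noise level $t_j$, and so it accounts for all layers at once.

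\section{Conclusions}

We determined the capacity region of the $K$-receiver scalar Gaussian broadcast channel with common and confidential messages and known interference, for any set of eavesdropping receivers. Layered S-DPC achieves the whole region. With one confidential message, it also achieves the boundary points of the degraded MIMO channel at which its layers have full rank. The converses combine Fisher information bounds with a re-coupling step based on Talagrand's inequality. For MIMO channels with rank-deficient layers or further secrecy constraints, the virtual noises need not be comparable with the actual ones, and those cases remain open.

\end{document}
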